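\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bx}{\mathbf{x}}

\title{A Set of Balanced Sequences of Complexity at Most $dn$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq2$ and every vector of letter frequencies on $d$ letters, we
construct a sequence with these frequencies which has at most $dn$ factors of
each length $n\geq1$ and whose balance is bounded in terms of $d$ alone. For
rationally independent frequencies, every sequence has complexity
$p(n)\geq(d-1)n+1$, and ours attains the least possible value
$\liminf p(n)/n=d-1$. The sequences are produced by a Multidimensional
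Continued Fraction algorithm which is not unimodular and which succeeds for
every rationally independent vector.
\end{abstract}

\section{Introduction}

A word on $d$ letters with rationally independent letter frequencies has at
least $(d-1)n+1$ factors of length $n$ \cite{Tij} (see also \cite{And}). On two
letters, Sturmian words reach this bound for all irrational frequencies. They
are also balanced: the number of occurrences of a letter differs by a bounded
amount between factors of equal length. The usual generalizations keep only
some of these features. Arnoux-Rauzy words \cite{AR} reach the bound, but their
frequencies form a null set \cite{AS}. Codings of interval exchanges reach it
for all such frequencies, but are typically unbalanced \cite{Zor}. Billiard
words in the hypercube, as well as the words of \cite{DP}, are balanced for all
frequencies, but the generic complexity of the former has order $n^{d-1}$
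\cite{Bar}.

Berth\'e and Labb\'e \cite{BL} asked for balanced words of linear complexity
with prescribed frequencies. Cassaigne, Labb\'e and Leroy \cite{CLL17}
introduced ternary words of complexity $2n+1$ for this purpose, conjectured that
almost all of them are balanced, and left the case $d\geq4$ open. Their
conjecture is now a theorem \cite{CLL22}, and almost all of their words code
translations of the two-dimensional torus \cite{BST23,PFN}. The Brun algorithm
also gives balanced words for almost all frequencies on three and on four
letters \cite{DHS,BST23}. These results rest on the negativity of a Lyapunov
exponent. They therefore exclude a null set of frequencies and give no uniform
bound on the balance. Moreover, experiments indicate that the exponents of the
classical algorithms become positive in high dimension \cite{BST21}.

In this work, we treat all alphabets and all frequencies. We show that every
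probability vector in $\R^d$ is the vector of letter frequencies of a uniformly
recurrent word whose complexity satisfies $p(n)\leq dn$ and whose balance is
bounded by a constant depending only on $d$. For rationally independent
frequencies, this word is balanced on every factor and satisfies
$\liminf p(n)/n=d-1$, which is optimal. The full statement is
Theorem~\ref{thm:main}. We do not obtain the exact complexity $(d-1)n+1$: the
slope of our upper bound exceeds the minimum by one.

This extra unit pays for a free parameter. A rotation coded by $d$ arcs has
complexity at most $dn$ whatever its angle (see \cite{AB}). At each step we
choose an angle which divides the length of an arc. As in the theorem of Hecke,
Ostrowski and Kesten \cite{Kes}, that arc then stops contributing to the
discrepancy. The choice of the divisor, made by Dirichlet's theorem, prepares
the next step. With the divisor $1$ one gets a step of Jacobi-Perron or Brun
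type \cite{Sch}.

\section{A Multidimensional Continued Fraction Algorithm}

Let $d\geq2$ and $\A=\{1,\dots,d\}$. For $v\in\A^*$, let
$\overrightarrow{v}=(|v|_1,\dots,|v|_d)$ count the occurrences of the letters in
$v$. Until Section~\ref{sec:main}, we fix a probability vector
$\bx=(x_1,\dots,x_d)$ with rationally independent entries. The \emph{deviation}
of $v$ is
\[
D(v)=\overrightarrow{v}-|v|\,\bx .
\]
It is additive under concatenation. We use the supremum norm on $\R^d$, so that
$\|D(v)\|\leq|v|$.

We will use Dirichlet's theorem in the following form. Given $d-1$ real numbers
$\xi_i$ and an integer $N\geq1$, there is an integer $1\leq q\leq N^{d-1}$ such
that every $q\xi_i$ is within $1/N$ of an integer.

\subsection{The Wheels}

A \emph{wheel} is a map $w:\R/\Z\to\A^+$ together with a set $B$ of at most $d$
\emph{marked points}, with $0\in B$, such that $w$ is constant on each arc
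$[b,b')$ between consecutive marked points and
\[
\int_0^1D(w(t))\,dt=0 .
\]
We write $w(t^-)$ for the left limit of $w$ at $t$, and $B^*=B\setminus\{0\}$.
The \emph{jump} at $b\in B$ and the \emph{variation} of the wheel are
\[
J_b=D(w(b))-D(w(b^-))
\qquad\text{and}\qquad
V=\sum_{b\in B^*}\|J_b\| .
\]
Note that the jump at $0$ is left out of $V$. For $\alpha\in\R$, let
$\F(w,\alpha)$ be the set of factors of the infinite words
$w(t)w(t+\alpha)w(t+2\alpha)\cdots$, $t\in\R/\Z$.

\begin{lemma}\label{lem:rank}
A wheel has exactly $d$ marked points. The vectors $\overrightarrow{w(t)}$ on
its $d$ arcs are linearly independent, and its jumps are nonzero.
\end{lemma}

\begin{proof}
The vanishing of the integral makes $\bx$ a linear combination of these integer
vectors. Since $\bx$ lies in no rational hyperplane, they span $\R^d$. If a jump
were zero, the difference of two of them would be a nonzero integer vector
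proportional to $\bx$, which is impossible.
\qed
\end{proof}

The \emph{hub} of a wheel is the word $u=w(1/2)$. Let $N\geq20d$ be an integer
and $\delta=1/N$. The wheel is \emph{$N$-narrow} if all its marked points are
within $\delta$ of $0$ and all its words have length at most $2|u|$. We then
regard the marked points as real numbers in $[-\delta,\delta]$. We have $w(s)=u$
whenever $\delta<|s|<1-\delta$. For $b\in B^*$, let $g_b=\mathbf 1_{[b,0)}$ if
$b<0$ and $g_b=-\mathbf 1_{[0,b)}$ if $b>0$. Adding up the jumps met on the way
from the hub to $s$, we get
\begin{equation}\label{eq:dev}
D(w(s))=D(u)+\sum_{b\in B^*}g_b(s)J_b\qquad\text{for }|s|<1-\delta .
\end{equation}
Since $\int g_b=-b$, integration over $[-1/2,1/2)$ gives
\begin{equation}\label{eq:hub}
D(u)=\sum_{b\in B^*}b\,J_b .
\end{equation}

\subsection{The First Wheel}

Let $N_0=20d$, and name the letters so that $x_1$ is the largest entry of $\bx$.
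Choose $1\leq q\leq N_0^{d-1}$ such that all the numbers $qd\,x_i/x_1$ are
within $1/N_0$ of integers. Write $qd\,x_i/x_1=m_i+\rho_i$ with $m_i\in\Z$ and
$0\leq\rho_i<1$, so that $m_1=qd$ and $\rho_1=0$. For $t\in[0,1)$, set
\[
w_0(t)=1^{m_1}\,2^{m_2+\epsilon_2(t)}\cdots d^{\,m_d+\epsilon_d(t)},
\qquad\text{where }\epsilon_i=\mathbf 1_{[0,\rho_i)} .
\]
The mean of $\overrightarrow{w_0(t)}$ is proportional to $\bx$, so $w_0$ is a
wheel with marked points $0,\rho_2,\dots,\rho_d$. The lengths of its words lie
between $\sum m_i\geq d$ and $\sum m_i+d-1$, so it is $N_0$-narrow. The jump at
$\rho_i$ is minus the deviation of the letter $i$. As $x_1\geq1/d$, the
variation $V_0$ and the lengths satisfy
\begin{equation}\label{eq:first}
V_0\leq d\qquad\text{and}\qquad|w_0(t)|\leq d^2N_0^{d-1}+d .
\end{equation}

\subsection{The Substitutions}

Let $w$ be an $N$-narrow wheel with hub $u$, let $\delta=1/N$, and let
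$N'\geq20d$ be an integer. One step of the algorithm consists of the following
choices.
\begin{enumerate}
\item Let $a\in B^*$ be a marked point maximizing $|a|\,\|J_a\|$.
\item Let $1\leq q\leq N'^{\,d-1}$ be such that, for $\theta=|a|/q$, the $d-1$
numbers $1/\theta$ and $b/\theta$, $b\in B^*\setminus\{a\}$, are within $1/N'$
of integers. Note that $\theta\leq\delta$.
\item Let $c$ be the multiple of $\theta$ in
$(-\delta-2\theta,-\delta-\theta]$.
\end{enumerate}
For $t\in[0,1)$ and $i\in\Z$, put $s_i=c+(t+i)\theta$, and let $k=k(t)$ be the
number of $i\geq0$ with $s_i<c+1$. The new wheel is
\begin{equation}\label{eq:step}
w'(t)=w(s_0)\,w(s_1)\cdots w(s_{k-1}).
\end{equation}
In other words, we read the old wheel during one turn of the rotation by
$\theta$. Formula \eqref{eq:step} is a substitution from the $d$ arcs of $w'$ to
the $d$ arcs of $w$.

As an illustration, take $d=3$ and $N=N'=20$ (smaller than required, to keep the
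words short). Suppose that $a=0.04002$, that the other nonzero marked point is
$b=-0.02041$, and that $w$ equals $y$ on $[b,0)$ and $z$ on $[0,a)$. With $q=2$
we get $\theta=0.02001$, $1/\theta\approx49.975$, $b/\theta\approx-1.020$ and
$c=-4\theta$. Up to rounding of the endpoints,
\[
w'(t)=
\begin{cases}
u^3\,y\,z^2\,u^{44}&\text{on }[0,\,0.975),\\
u^3\,y\,z^2\,u^{43}&\text{on }[0.975,\,0.980),\\
u^2\,y^2z^2\,u^{43}&\text{on }[0.980,\,1).
\end{cases}
\]
The word $z$ occurs equally often in the three new words. Thus the jump at $a$
has disappeared, and a jump by one copy of $u$ has taken its place.

\begin{lemma}\label{lem:step}
The map $w'$ is a wheel whose marked points, modulo $1$, are $0$, the points
$b/\theta$ for $b\in B^*\setminus\{a\}$, and $e=1/\theta$. The jump at
$b/\theta$ is $J_b$, and $w'(e^-)=w'(e)\,u$. The variation $V'$ of $w'$
satisfies
\[
V'\leq V-\tfrac12\|J_a\| .
\]
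\end{lemma}

\begin{proof}
We have $-3\delta<c<-\delta$, so the only points of $[c,c+1)$ which are marked
modulo $1$ are those of $B$. As $t$ increases, $w'(t)$ changes in two ways.
Either some $s_i$ reaches a point $b\in B$, which happens at $t\equiv b/\theta$.
Or $s_{k-1}$ reaches $c+1$ and a final $u$ is dropped, which happens at
$t\equiv1/\theta$. Since $a/\theta=\pm q\equiv0$, this leaves at most $d$ marked
points. Moreover
\[
\int_0^1D(w'(t))\,dt=\frac1\theta\int_c^{c+1}D(w(s))\,ds=0,
\]
so $w'$ is a wheel. By Lemma~\ref{lem:rank} the $d$ listed points are distinct,
and the description of the jumps follows. Hence $V'=V-\|J_a\|+\|D(u)\|$.
Finally, by \eqref{eq:hub} and the choice of $a$,
\begin{equation}\label{eq:smallhub}
\|D(u)\|\leq d\,|a|\,\|J_a\|,
\end{equation}
and $d|a|\leq1/20$.
\qed
\end{proof}

\begin{lemma}\label{lem:shape}
Let $r$ be the largest integer with $r\theta<1+c-\delta$, and let $R=r|u|$. Then
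$r\geq2$, and for every $t$:
\begin{enumerate}
\item the word $w'(t)$ begins with $u$ and ends with $u^r$;
\item the word $u^rw'(t)$ belongs to $\F(w,\theta)$;
\item $R\leq|w'(t)|\leq(1+14\delta)R$.
\end{enumerate}
In particular, $w'$ is $N'$-narrow.
\end{lemma}

\begin{proof}
The point $s_0$ lies in $(-3\delta,-\delta)$. The points $s_{k-r},\dots,s_{k-1}$
lie in $[c+1-r\theta,c+1)$, which is contained in $(\delta,1-\delta)$. The
points $s_{-r},\dots,s_{-1}$ lie in $[c-r\theta,c)$, which is contained in
$(\delta-1,-\delta)$. At all these points $w$ takes the value $u$, which proves
the first two items.

Since $\theta\leq\delta\leq1/40$, we have $r\geq(1-5\delta)/\theta\geq2$ and
$k\leq(1+\delta)/\theta$. Thus
\[
k-r\leq\frac{6\delta}{\theta}\leq\frac{6\delta\,r}{1-5\delta}\leq7\delta r .
\]
Each of the first $k-r$ words in \eqref{eq:step} has length at most $2|u|$,
which gives the third item. The last assertion follows from this item and from
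the choice of $q$.
\qed
\end{proof}

\subsection{$S$-adic Words Associated with the Algorithm}

Starting from $w_0$, we build a sequence of $N_n$-narrow wheels $w_n$ with hubs
$u_n$ and variations $V_n$. The step from $w_n$ to $w_{n+1}$ is made with
\[
N_{n+1}=\left\lfloor N_0\,(V_0/V_n)^{1/(2d)}\right\rfloor .
\]
By Lemmas~\ref{lem:rank} and~\ref{lem:step}, the sequence $(V_n)$ is positive
and decreasing, so $N_{n+1}\geq N_0$ as required. We write $q_n$ and $\theta_n$
for the parameters of this step, $j_n$ for the value of $\|J_a\|$, and $R_{n+1}$
for the length $R$ of Lemma~\ref{lem:shape}. Then
\begin{equation}\label{eq:budget}
j_n\leq2(V_n-V_{n+1})\qquad\text{and}\qquad
q_n\leq N_0^{d-1}\sqrt{V_0/V_n}.
\end{equation}
By Lemma~\ref{lem:shape}, $R_{n+1}\geq2|u_n|\geq2R_n$ for $n\geq1$, and $u_n$ is
a proper prefix of $u_{n+1}$. We may therefore define the $S$-adic word
\[
W(\bx)=\lim_{n\to\infty}u_n .
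\]
For every $n$, it is a concatenation of words of the wheel $w_n$. It is
uniformly recurrent, since $u_n$ occurs in every word of $w_{n+1}$.

\begin{lemma}\label{lem:convergence}
We have $V_n\to0$, and hence $N_n\to\infty$.
\end{lemma}

\begin{proof}
Assume that $V_n\geq v>0$ for all $n$. By \eqref{eq:budget}, the integers $q_n$
are bounded by some $Q$ and $j_n\to0$. Fix $n_0$ such that $j_n<v/(4dQ)$ for all
$n\geq n_0$.

Let $n\geq n_0$, and let $b\neq0$ be a marked point of $w_n$ with
$\|J_b\|\geq v/d$. It is not the point $a$ selected at this step, and the choice
of $a$ gives
\[
\frac{|b|}{\theta_n}=\frac{q_n|b|}{|a|}\leq\frac{Q\,j_n}{\|J_b\|}<\frac14 .
\]
So the real number $b/\theta_n$ itself, with no reduction modulo $1$, is a
marked point of $w_{n+1}$. It has the same jump as $b$, and
$|b/\theta_n|\geq2|b|$. The wheel $w_{n_0}$ has such a point $b$. Iterating, we
obtain marked points of unbounded absolute value, a contradiction.
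\qed
\end{proof}

\section{Factor Complexity}

We let $p(\ell)$ denote the number of factors of length $\ell$ of $W(\bx)$. Each
length is governed by a single wheel.

\begin{lemma}\label{lem:window}
For $n\geq0$, every factor of $W(\bx)$ of length at most $R_{n+1}$ belongs to
$\F(w_n,\theta_n)$.
\end{lemma}

\begin{proof}
The word $W(\bx)$ is a concatenation of words $w_{n+1}(t)$. These all end with
the word $u_n^r$ of Lemma~\ref{lem:shape}, whose length is $R_{n+1}$. A factor
of length at most $R_{n+1}$ thus occurs in some $u_n^rw_{n+1}(t)$, and the
second item of Lemma~\ref{lem:shape} applies.
\qed
\end{proof}

In the next two lemmas, we fix the place where a factor starts and regard the
factor as a right-continuous step function of $t$. We then count the
discontinuities by following the backward orbits of the marked points. We write
$m^+=\max(m,0)$.

\begin{lemma}\label{lem:count0}
For all $\alpha\in\R$ and $\ell\geq1$, the set $\F(w_0,\alpha)$ contains at most
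$d\ell$ words of length $\ell$.
\end{lemma}

\begin{proof}
Each $w_0(t)$ is a product of $d$ powers of letters, which we call its
\emph{runs}. Some of them may be empty. A factor of length $\ell$ of
$w_0(t)w_0(t+\alpha)\cdots$ which begins in $w_0(t)$ has \emph{type} $(i,k)$ if
it begins with the last $k\geq1$ letters of the run of $i$. All the types
$(i,k)$ with $k\geq\ell$ give the word $i^\ell$, so we only keep those with
$k\leq\ell$. Their number is at most
\begin{equation}\label{eq:types}
\min(\ell,m_1)+\sum_{i=2}^d\min(\ell,m_i+1).
\end{equation}
For a given type, $t$ ranges over $[0,1)$, or over $[0,\rho_i)$ if $k=m_i+1$.
The number of factors of this type is at most one plus the number of
discontinuities in the interior of the range.

Let $t$ be such a discontinuity. Among the runs following the initial one,
consider the first whose length is not the same at $t^-$ and at $t$. It is the
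run of a letter $i'\geq2$ in some $w_0(t+j\alpha)$, $j\geq0$, and one of the
following cases occurs.

\emph{Case $t+j\alpha\equiv\rho_{i'}$.} Let $h\geq1$ be the distance from the
beginning of the factor to the beginning of this run. The factors at $t^-$ and
at $t$ differ, but not within the first $h+m_{i'}$ letters. Hence
$h\leq\ell-1-m_{i'}$. The pair $(i',h)$ determines both the type and $t$: they
are found by moving $h$ letters back from the beginning of the last run of $i'$
in $\cdots w_0(\rho_{i'}-\alpha)w_0(\rho_{i'})$. Over all types, this case thus
occurs at most $(\ell-1-m_{i'})^+$ times for each $i'\geq2$.

\em\emph{}\em \emph{Case $t+j\alpha\equiv0$.} Then $j\geq1$. Let $h\geq1$ be the
distance from the beginning of the factor to the beginning of
$w_0(t+j\alpha)$. The run of $1$ has constant length, so $h\leq\ell-1-m_1$.
Again $h$ determines the type and $t$, and this case occurs at most
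$(\ell-1-m_1)^+$ times.

Adding these numbers to \eqref{eq:types}, each of the $d$ letters contributes at
most $\ell$.
\qed
\end{proof}

\begin{lemma}\label{lem:count}
Let $w$ be a wheel whose words have lengths in $[R,R+E]$ and have a common
suffix of length $R\geq1$. Assume that $w(e^-)$ and $w(e)$ have a common prefix
of length $R$ for some $e\in B^*$. Then for all $\alpha\in\R$ and $\ell>R$, the
set $\F(w,\alpha)$ contains at most $d\ell-R+dE$ words of length $\ell$.
\end{lemma}

\begin{proof}
For $i\geq1$, let $T_i$ be the set of $t\in\R/\Z$ with $|w(t-\alpha)|\geq i$.
For $t\in T_i$, let $y_i(t)$ be the prefix of length $\ell$ of the infinite word
made of the last $i$ letters of $w(t-\alpha)$ followed by
$w(t)w(t+\alpha)\cdots$. Every word to be counted is some $y_i(t)$.

Put $\ell_e=\ell-R$, and $\ell_b=\ell$ for $b\in B\setminus\{e\}$. Let $K_i$ be
the finite set of those $t\in T_i$ which satisfy at least one of the following
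conditions.
\begin{enumerate}
\item[(i)] $i>R$ and $t-\alpha\in B$.
\item[(ii)] There are $j\geq0$ and $b\in B$ such that $t+j\alpha=b$ and
\[
h:=i+|w(t)\,w(t+\alpha)\cdots w(t+(j-1)\alpha)|<\ell_b .
\]
\end{enumerate}
Let $t\in T_i\setminus K_i$. We claim that the points just to the left of $t$
are in $T_i$ and that $y_i(t^-)=y_i(t)$. The first statement, and the equality
of the first $i$ letters, follow from the common suffix if $i\leq R$ and from
the failure of (i) if $i>R$. Next, among the words $w(t+j\alpha)$, $j\geq0$,
which begin inside $y_i(t)$, consider the first for which $t+j\alpha$ is marked.
If there is none, we are done. Otherwise, since (ii) fails, this marked point is
$e$ and at most $R$ letters of $y_i(t)$ remain to be read. They lie in the
common prefix of $w(e^-)$ and $w(e)$, which proves the claim.

If $i\leq R$, then $0\in K_i$ by (ii) with $j=0$. If $i>R$, then $T_i$ is a
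union of arcs which begin at points of $K_i$. In both cases, the claim shows
that $y_i$ takes at most $\#K_i$ values. It remains to bound $\sum_i\#K_i$.

At most $dE$ pairs $(i,t)$ satisfy (i). For a fixed $b$, the integer $h$ of (ii)
determines $j$, $i$ and $t$: one moves $h$ letters back from the end of
$\cdots w(b-2\alpha)w(b-\alpha)$. As $1\leq h<\ell_b$, at most
$\sum_b\ell_b=d\ell-R$ pairs satisfy (ii).
\qed
\end{proof}

\begin{proposition}\label{prop:complexity}
The word $W(\bx)$ satisfies $p(\ell)\leq d\ell$ for all $\ell\geq1$, and
$\liminf_{\ell\to\infty}p(\ell)/\ell\leq d-1$.
\end{proposition}

\begin{proof}
For $\ell\leq R_1$, apply Lemmas~\ref{lem:window} and~\ref{lem:count0}. Now let
$R_n<\ell\leq R_{n+1}$ with $n\geq1$. By Lemmas~\ref{lem:step}
and~\ref{lem:shape}, the wheel $w_n$ satisfies the hypotheses of
Lemma~\ref{lem:count} with $R=R_n$ and $E=14R_n/N_{n-1}$. Together with
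Lemma~\ref{lem:window}, this gives
\[
p(\ell)\leq d\ell-R_n\left(1-\frac{14d}{N_{n-1}}\right).
\]
Since $N_{n-1}\geq20d$, the right-hand side is at most $d\ell$. For
$\ell=R_n+1$, its ratio to $\ell$ tends to $d-1$ as $n\to\infty$, by
Lemma~\ref{lem:convergence}.
\qed
\end{proof}

\section{Balance}

A marked point very close to $0$ may keep a large jump during many steps, and
adding up the deviations level by level would count this jump many times. We
avoid this by measuring each cut of a word from whichever end is more
favorable. For a wheel $w$, set
\[
\Delta(w)=\max\bigl\{\min(\|D(y)\|,\|D(z)\|)\ \big|\ yz=w(t)\text{ for some }t\bigr\}.
\]

\begin{lemma}\label{lem:cost}
For one step of the algorithm, we have
$\Delta(w')\leq\Delta(w)+5d\,q\,\|J_a\|$.
\end{lemma}

\begin{proof}
Fix $t$. Split the right-hand side of \eqref{eq:dev} as $f_1(s)+f_2(s)$, where
$f_2$ gathers the terms with $|b|<\theta/2$. The function $f_2$ vanishes outside
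$(-\theta/2,\theta/2)$, so it is nonzero at no more than one of the points
$s_i$. If $|b|\geq\theta/2$, then $g_b$ is nonzero at no more than
$|b|/\theta+1\leq3|b|/\theta$ of them. Using $k\leq2/\theta$, the bound
\eqref{eq:smallhub} and the choice of $a$, we obtain
\[
\sum_{i=0}^{k-1}\|f_1(s_i)\|
\leq\frac2\theta\,\|D(u)\|+\frac3\theta\sum_{b\in B^*}|b|\,\|J_b\|
\leq\frac{5d\,|a|\,\|J_a\|}{\theta}=5d\,q\,\|J_a\| .
\]
Let us cut $w'(t)$ at an end of one of the words $w(s_i)$. On one of the two
sides $f_2$ vanishes at all the points $s_i$, so the deviation of that side has
norm at most $5dq\|J_a\|$.

An arbitrary cut of $w'(t)$ falls in some $w(s_i)$. By the definition of
$\Delta(w)$, it can be moved to one of the two ends of $w(s_i)$ while changing
the deviations of both sides by at most $\Delta(w)$. The lemma follows.
\qed
\end{proof}

\begin{proposition}\label{prop:balance}
Every prefix $y$ of $W(\bx)$ satisfies $\|D(y)\|\leq2d\,(20d)^d$. Moreover, for
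every nonempty factor $v$ there is a number $\mu(v)$ such that, for all prefixes
$y$, the number of occurrences of $v$ in $y$ is $\mu(v)|y|+O_{v,\bx}(1)$.
\end{proposition}

\begin{proof}
By \eqref{eq:budget} and the inequality
$(V_n-V_{n+1})/\sqrt{V_n}\leq2(\sqrt{V_n}-\sqrt{V_{n+1}})$, we have
\[
\sum_{n\geq0}5d\,q_nj_n
\leq10d\,N_0^{d-1}\sqrt{V_0}\,\sum_{n\geq0}\frac{V_n-V_{n+1}}{\sqrt{V_n}}
\leq20d\,N_0^{d-1}V_0\leq d\,N_0^d .
\]
Lemma~\ref{lem:cost} and \eqref{eq:first} then give
$\Delta(w_n)\leq dN_0^d+d^2N_0^{d-1}+d$ for all $n$. A prefix $y$ of $W(\bx)$ is
a prefix of some $u_n$, and $\|D(u_n)\|\leq V_n/N_n\leq1$ by \eqref{eq:hub}.
Therefore
\[
\|D(y)\|\leq\Delta(w_n)+\|D(u_n)\|\leq2d\,N_0^d .
\]

For the second statement, choose $n\geq1$ with $|u_{n-1}|\geq|v|$, and cut
$W(\bx)$ into words of $w_n$. They all begin with $u_{n-1}$, so the number of
occurrences of $v$ which start in one of them depends only on that word. By
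Lemma~\ref{lem:rank}, this number equals $L(\overrightarrow{w_n(t)})$ for some
linear form $L$. Up to a bounded error, the number of occurrences of $v$ in a
prefix $y$ is then $L(\overrightarrow{y})=L(\bx)|y|+L(D(y))$, and $D(y)$ is
bounded.
\qed
\end{proof}

\section{Sequences with Prescribed Letter Frequencies}\label{sec:main}

We now drop the assumption of rational independence. This is possible because
the bounds on $p(n)$ and on the deviation do not depend on $\bx$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $\bx\in\R^d$ be a probability vector. There is a uniformly
recurrent word $W$ on $\{1,\dots,d\}$ with the following properties.
\begin{enumerate}
\item Every factor $v$ of $W$ satisfies
$\bigl|\,|v|_i-x_i|v|\,\bigr|\leq4d\,(20d)^d$ for every letter $i$. In
particular, $W$ is balanced and its vector of letter frequencies is $\bx$.
\item The factor complexity of $W$ satisfies $p(n)\leq dn$ for all $n\geq1$.
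\item If the entries of $\bx$ are rationally independent, then $W$ is balanced
on every factor, and
\[
(d-1)n+1\leq p(n)\leq dn\quad(n\geq1),
\qquad
\liminf_{n\to\infty}\frac{p(n)}{n}=d-1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If the entries of $\bx$ are rationally independent, take $W=W(\bx)$. The
deviation of a factor is the difference of the deviations of two prefixes. All
three items thus follow from Propositions~\ref{prop:complexity}
and~\ref{prop:balance} and from Tijdeman's lower bound $p(n)\geq(d-1)n+1$
\cite{Tij}.

In general, let $\bx$ be a limit of rationally independent probability vectors
$\bx_k$. After extraction, the words $W(\bx_k)$ converge to a word $W'$. Any
finite set of factors of $W'$ occurs in $W(\bx_k)$ for all large $k$. Hence the
first two items hold for $W'$. They also hold for any uniformly recurrent word
$W$ in the closure of the shift orbit of $W'$.
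\qed
\end{proof}

Unlike the algorithm of \cite{CLL17}, ours is not unimodular, because the arc
between $0$ and $a$ is visited $q$ times in \eqref{eq:step}. Accordingly, we do
not claim that $W(\bx)$ is a natural coding of a toral translation. The freedom
to take $q>1$ is what keeps the wheels narrow for every $\bx$. Whether every
rationally independent vector on $d\geq4$ letters is the frequency vector of a
balanced word of complexity exactly $(d-1)n+1$ is a question that we leave open.

\begin{thebibliography}{99}

\bibitem{AB}
Alessandri, P., Berth\'e, V.: Three distance theorems and combinatorics on
words. Enseign. Math. 44, 103--132 (1998)

\bibitem{And}
Andrieu, M.: Infinite words with very low factor complexity: an introduction to
combinatorics on words (2026), arXiv:2603.07816

\bibitem{AR}
Arnoux, P., Rauzy, G.: Repr\'esentation g\'eom\'etrique de suites de
complexit\'e $2n+1$. Bull. Soc. Math. France 119(2), 199--215 (1991)

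\bibitem{AS}
Arnoux, P., Starosta, \v{S}.: The Rauzy gasket. In: Further developments in
fractals and related fields, pp. 1--23. Birkh\"auser/Springer, New York (2013)

\bibitem{Bar}
Baryshnikov, Y.: Complexity of trajectories in rectangular billiards. Comm.
Math. Phys. 174, 43--56 (1995)

\bibitem{BL}
Berth\'e, V., Labb\'e, S.: Uniformly balanced words with linear complexity and
prescribed letter frequencies. In: WORDS 2011, arXiv:1108.3620

\bibitem{BST21}
Berth\'e, V., Steiner, W., Thuswaldner, J.M.: On the second Lyapunov exponent of
some multidimensional continued fraction algorithms. Math. Comp. 90, 883--905
(2021)

\bibitem{BST23}
Berth\'e, V., Steiner, W., Thuswaldner, J.M.: Multidimensional continued
fractions and symbolic codings of toral translations. J. Eur. Math. Soc. 25,
4997--5057 (2023)

\bibitem{CLL17}
Cassaigne, J., Labb\'e, S., Leroy, J.: A set of sequences of complexity $2n+1$.
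In: Combinatorics on words, Lecture Notes in Comput. Sci., vol. 10432, pp.
144--156. Springer (2017)

\bibitem{CLL22}
Cassaigne, J., Labb\'e, S., Leroy, J.: Almost everywhere balanced sequences of
complexity $2n+1$. Mosc. J. Comb. Number Theory 11, 287--333 (2022)

\bibitem{DHS}
Delecroix, V., Hejda, T., Steiner, W.: Balancedness of Arnoux-Rauzy and Brun
words. In: Combinatorics on words, Lecture Notes in Comput. Sci., vol. 8079, pp.
119--131. Springer (2013)

\bibitem{DP}
Dvo\v{r}\'akov\'a, L., Pelantov\'a, E.: Frequencies of letters in infinite
$k$-balanced sequences (2025), arXiv:2509.05812

\bibitem{Kes}
Kesten, H.: On a conjecture of Erd\H{o}s and Sz\"usz related to uniform
distribution mod 1. Acta Arith. 12, 193--212 (1966)

\bibitem{PFN}
Pytheas Fogg, N., No\^us, C.: Symbolic coding of linear complexity for generic
translations of the torus, using continued fractions. J. Mod. Dyn. 20 (2024)

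\bibitem{Sch}
Schweiger, F.: Multidimensional Continued Fractions. Oxford Univ. Press, New
York (2000)

\bibitem{Tij}
Tijdeman, R.: On the minimal complexity of infinite words. Indag. Math. 10,
123--129 (1999)

\bibitem{Zor}
Zorich, A.: Deviation for interval exchange transformations. Ergodic Theory
Dynam. Systems 17(6), 1477--1499 (1997)

\end{thebibliography}

\end{document}
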